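\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,proof}

\spnewtheorem{thm}[theorem]{Theorem}{\bfseries}{\itshape}
\spnewtheorem{lem}[theorem]{Lemma}{\bfseries}{\itshape}
\spnewtheorem{defn}[theorem]{Definition}{\bfseries}{\rmfamily}

\newcommand{\IF}{\ensuremath{\mathbf{IF}}}
\newcommand{\LJ}{\ensuremath{\mathbf{LJ}}}
\newcommand{\HIF}{\ensuremath{\mathbf{HIF}}}
\newcommand{\HIFs}{\ensuremath{\mathbf{HIF}^*}}
\newcommand{\ttr}{\ensuremath{\mathit{tt}}}
\let\seq\vdash
\let\impl\supset

\title{Eliminating the Takeuti-Titani Rule\\ without Eliminating Cuts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Eliminating the Takeuti-Titani Rule}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Baaz and Zach answered a question of Takano by showing that the
Takeuti-Titani density rule can be removed syntactically from
derivations in their hypersequent calculus for first-order G\"odel
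logic. Their proof, like the later proof by substitutions of
Ciabattoni and Metcalfe, rests on cut elimination. A short proof is
given here which needs no normal form for derivations. It translates
the formulas of the given derivation, cut formulas included, and
leaves every inference in place except those for implication and
negation and one case of communication.
\end{abstract}

\section{Introduction}

Intuitionistic fuzzy logic \IF{} is the first-order G\"odel logic with
truth values in $[0,1]$. Its axiomatization by Takeuti and Titani
\cite{TT} includes a rule which says that between two distinct truth
values there is a third. In hypersequent notation the rule reads
\[
\infer[\ttr]{G \mid \Phi,\Psi \seq \Sigma}
            {G \mid \Phi \seq p \mid p,\Psi \seq \Sigma}
\]
where the propositional variable $p$ is absent from the conclusion.
The completeness theorems of Horn \cite{Horn} and Takano \cite{Takano}
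show that density is not needed, and Takano asked for a syntactic way
of removing it from a proof. Baaz and Zach \cite{BZ} gave one. They
extended Avron's propositional calculus \cite{Avron} to a calculus
\HIF{} for \IF, proved cut elimination, and then moved a generalized
form of (\ttr) upwards through a cut-free derivation; see also the
survey \cite{BCF}.

Metcalfe and Montagna \cite{MM} carried density elimination over to
substructural logics. The simplest syntactic method known to us, and
the one closest to ours, is that of Ciabattoni and Metcalfe \cite{CM}.
They replace $p$ in one way on the left of sequents and in another way
on the right, treat sequents with $p$ on both sides separately, and
repair communication inferences with substitution instances of the
original derivation. All these arguments, including recent ones for
other logics \cite{Wang}, first eliminate cuts, so that $p$ never
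occurs inside a compound formula. There are also semantic routes:
cut-free completeness \cite{LA}, and the algebraic construction of a
new element in a gap of a chain \cite{BT,GH}. These show that the rule
is admissible, but do not operate on a given derivation.

We show that cut elimination can be dispensed with. Each formula $A$
receives two translations, $A^0$ and $A^1$, and a direct induction
shows that every line of the derivation stays derivable, whichever
translation is chosen for each of its sequents. The rule is not
generalized, no occurrences are traced, and cuts and quantifier
inferences need no special treatment. Two ingredients are borrowed.
The reuse of the whole derivation with a formula in place of $p$ comes
from \cite{CM}. The clause for implication in $A^0$ is modelled on the
slash of Kleene \cite{Kleene} and Aczel \cite{Aczel}, which corresponds
to adding a world to a Kripke model. We have not found this kind of
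translation applied to the density rule before.

The proof occupies Section~\ref{sec:tt} and uses nothing beyond the
rules listed in Section~\ref{sec:calc}. Section~\ref{sec:cut} is
supplementary: it removes the remaining cuts by a known method, and so
recovers the cut-elimination theorem of \cite{BZ} as well.

\section{Hypersequents for IF}\label{sec:calc}

We use a first-order language with $\neg,\land,\lor,\impl,\forall,
\exists$, propositional variables, free variables $a,b,\dots$ and bound
variables $x,y,\dots$. Formulas that differ only in the names of bound
variables are identified.

\begin{defn}
A \emph{sequent} $\Gamma\seq\Delta$ consists of a finite multiset
$\Gamma$ of formulas and a succedent $\Delta$ which is empty or a
single formula. A \emph{hypersequent} is a finite multiset
$S_1\mid\dots\mid S_n$ of sequents, its \emph{components}.
\end{defn}

The calculus \HIF{} of \cite{BZ} has the axioms $A\seq A$, the rule
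(\ttr), and the rules below. In each of them, one and the same
\emph{side hypersequent} is to be added to all premises and to the
conclusion. The components shown are called \emph{active}.

\medskip\noindent
Structural rules: external weakening (\textit{ew}), which adds a
component; external contraction (\textit{ec}), which passes from
$S\mid S$ to $S$; and
\[
\infer{A,\Gamma\seq\Delta}{\Gamma\seq\Delta}\qquad
\infer{\Gamma\seq A}{\Gamma\seq{}}\qquad
\infer{A,\Gamma\seq\Delta}{A,A,\Gamma\seq\Delta}
\]
Logical rules ($k=1,2$):
\[
\begin{array}{c@{\qquad}c}
\infer[\neg{\seq}]{\neg A,\Gamma\seq{}}{\Gamma\seq A} &
\infer[{\seq}\neg]{\Gamma\seq\neg A}{A,\Gamma\seq{}}\\[1ex]
\infer[{\impl}{\seq}]{A\impl B,\Gamma_1,\Gamma_2\seq\Delta}
   {\Gamma_1\seq A & B,\Gamma_2\seq\Delta} &
\infer[{\seq}{\impl}]{\Gamma\seq A\impl B}{A,\Gamma\seq B}\\[1ex]
\infer[{\land}{\seq}]{A_1\land A_2,\Gamma\seq\Delta}{A_k,\Gamma\seq\Delta} &
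\infer[{\seq}{\land}]{\Gamma\seq A_1\land A_2}
   {\Gamma\seq A_1 & \Gamma\seq A_2}\\[1ex]
\infer[{\lor}{\seq}]{A_1\lor A_2,\Gamma\seq\Delta}
   {A_1,\Gamma\seq\Delta & A_2,\Gamma\seq\Delta} &
\infer[{\seq}{\lor}]{\Gamma\seq A_1\lor A_2}{\Gamma\seq A_k}\\[1ex]
\infer[\forall{\seq}]{(\forall x)A(x),\Gamma\seq\Delta}{A(t),\Gamma\seq\Delta} &
\infer[{\seq}\forall]{\Gamma\seq(\forall x)A(x)}{\Gamma\seq A(a)}\\[1ex]
\infer[\exists{\seq}]{(\exists x)A(x),\Gamma\seq\Delta}{A(a),\Gamma\seq\Delta} &
\infer[{\seq}\exists]{\Gamma\seq(\exists x)A(x)}{\Gamma\seq A(t)}
\end{array}
\]
Cut and communication:
\[
\infer[\mathit{cut}]{\Gamma,\Pi\seq\Lambda}{\Gamma\seq A & A,\Pi\seq\Lambda}
\qquad
\infer[\mathit{cm}]{\Gamma_1,\Pi_2\seq\Delta_1\mid\Gamma_2,\Pi_1\seq\Delta_2}
  {\Gamma_1,\Pi_1\seq\Delta_1 & \Gamma_2,\Pi_2\seq\Delta_2}
\]
The eigenvariable $a$ of $({\seq}\forall)$ and $(\exists{\seq})$ must
be absent from the entire lower hypersequent. \HIFs{} is \HIF{} without
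(\ttr). Its part that deals with single sequents is Gentzen's
intuitionistic calculus \LJ.

Two routine facts will be used throughout. First, (\textit{ew}) makes
side hypersequents agree, so we can reason in \LJ{} within any one
component. Second, the eigenvariables of an \HIFs-derivation can be
renamed so as to avoid any finite set of variables. Hence we can
substitute a term for a free variable, or a formula for a propositional
variable, in an \HIFs-derivation, and this creates no cuts.

\section{Elimination of the Takeuti-Titani Rule}\label{sec:tt}

\begin{thm}\label{main}
Every \HIF-derivation can be transformed into an \HIFs-derivation of
the same hypersequent.
\end{thm}

We remove the applications of (\ttr) one at a time, always taking a
topmost one. So fix an \HIFs-derivation $\delta$ of
\[
G\mid\Phi\seq p\mid p,\Psi\seq\Sigma,
\]
where $p$ does not occur in $G$, $\Phi$, $\Psi$, $\Sigma$. We may
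assume that no eigenvariable of $\delta$ occurs in this hypersequent.
From now on in this section, ``derivable'' means derivable in \HIFs.
The task is to derive $G\mid\Phi,\Psi\seq\Sigma$.

Let $\top$ be $q\impl q$ for some $q$ other than $p$, and let $\bot$ be
$\neg\top$; these serve as the empty conjunction and disjunction. Put
\[
U=\bigwedge\Phi,\qquad L=\bigwedge\Psi\impl\bigvee\Sigma.
\]
Substituting any formula $D$ for $p$ in $\delta$, and reasoning in \LJ{}
in the last two components, we derive
\begin{equation}\label{gap}
G\mid U\seq D\mid D\seq L.
\end{equation}

\begin{defn}
$A^1$ is the result of substituting $\top$ for $p$ in $A$. The
translation $A^0$ sends $p$ to $L$, fixes all other atoms, commutes
with $\land,\lor,\forall,\exists$, and satisfies
\begin{align*}
(A\impl B)^0&=(A^0\impl B^0)\land\bigl(U\impl(A\impl B)^1\bigr),\\
(\neg A)^0&=\neg A^0\land\bigl(U\impl(\neg A)^1\bigr).
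\end{align*}
Multisets are translated elementwise. For a sequent
$S=(\Gamma\seq\Delta)$, let
\[
S^0=(\Gamma^0\seq\Delta^0),\qquad S^1=(U,\Gamma^1\seq\Delta^1).
\]
\end{defn}

The following picture motivates the definition, but plays no part in
the proof. By (\ref{gap}), unless $G$ holds, no formula has a value
strictly between those of $L$ and $U$. Think of a linear Kripke model
with just one world at which $U$ holds and $L$ fails. Split that world
in two, with $p$ false in the lower copy and true in the upper. Then
$A^0$ and $A^1$ express the truth of $A$ in the two copies.

\begin{lem}\label{compare}
For every formula $A$, the following are derivable in \LJ:
\begin{enumerate}
\item[(a)] $U,A^0\seq A^1$;
\item[(b)] $L,A^0\seq A^1$ and $L,A^1\seq A^0$;
\item[(c)] $A^0\seq A$ and $A\seq A^0$, provided $p$ does not occur
in $A$.
\end{enumerate}
\end{lem}

\begin{proof}
By induction on $A$. For atoms the claims are immediate, since
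$p^0=L$ and $p^1=\top$. Both translations commute with the monotone
operations $\land,\lor,\forall,\exists$, so these preserve the claims.
Let $A$ be an implication or a negation. Then (a) follows from the
second conjunct of $A^0$, which is $U\impl A^1$. For (b), the induction
hypothesis shows that, given $L$, the first conjunct of $A^0$ is
equivalent to $A^1$; and $A^1\land(U\impl A^1)$ is equivalent to $A^1$.
For (c) we have $A^1=A$, and the same argument works without $L$. \qed
\end{proof}

Communication applied to two axioms gives the linearity principle
$A\seq B\mid B\seq A$. We need a version in which the two components
are translated differently.

\begin{lem}\label{linear}
For all $A$ and $B$, the hypersequent
$G\mid U,A^1\seq B^1\mid B^0\seq A^0$ is derivable.
\end{lem}

\begin{proof}
By (\ref{gap}) with $D=B^0$ and by linearity, respectively, followed
by weakenings, we have
\[
G\mid U,A^1\seq B^0\mid B^0\seq L
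\qquad\text{and}\qquad
G\mid U,A^1\seq B^0\mid B^0\seq A^1.
\]
Cut their last components against $L,A^1\seq A^0$, from
Lemma~\ref{compare}(b), and contract. This gives
$G\mid U,A^1\seq B^0\mid B^0\seq A^0$. Now cut the middle component
against $U,B^0\seq B^1$, from Lemma~\ref{compare}(a), and contract. \qed
\end{proof}

\begin{lem}\label{translate}
If $S_1\mid\dots\mid S_n$ occurs in $\delta$, then
$G\mid S_1^{i_1}\mid\dots\mid S_n^{i_n}$ is derivable for every choice
of indices $i_1,\dots,i_n\in\{0,1\}$.
\end{lem}

\begin{proof}
By induction on the derivation of $S_1\mid\dots\mid S_n$. A translated
axiom follows from an axiom by weakenings. Otherwise let $I$ be the
last inference. We give the side components of the premises the indices
they have in the conclusion, and omit these components and $G$ from the
notation. The induction hypothesis still lets us choose the indices of
the active components of the premises. Note that only (\textit{cm}) has
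two active components in its conclusion.

(1) The active components of the conclusion all have the same index
$i$, and, if $i=0$, then $I$ is not a rule for $\impl$ or $\neg$. Give
the active components of the premises the index $i$, and apply the same
rule. This is possible because the $i$-th translation commutes with the
connective or quantifier introduced, if any, and with substitution for
a bound variable. Eigenvariable conditions persist, as $G$, $U$ and $L$
contain no eigenvariables. If $i=1$, the extra formula $U$ is part of
the context: after (\textit{cut}) and $({\impl}{\seq})$ we contract its
two copies, and in (\textit{cm}) we count it with $\Gamma_1^1$ and
$\Gamma_2^1$.

(2) $I$ is $({\impl}{\seq})$ or $(\neg{\seq})$, with index $0$. Use
index $0$ in the premises and apply the same rule. It introduces the
first conjunct of the required formula, and $({\land}{\seq})$ supplies
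the second.

(3) $I$ is $({\seq}{\impl})$ or $({\seq}\neg)$, with index $0$. Suppose
it leads from $A,\Gamma\seq B$ to $\Gamma\seq A\impl B$. Use the
induction hypothesis twice, once with each index, and apply
$({\seq}{\impl})$ to obtain
\[
\Gamma^0\seq A^0\impl B^0
\qquad\text{and}\qquad
U,\Gamma^1\seq(A\impl B)^1.
\]
By Lemma~\ref{compare}(a) we may replace $\Gamma^1$ by $\Gamma^0$ in
the second sequent, whence $\Gamma^0\seq U\impl(A\impl B)^1$. Now
$({\seq}{\land})$ yields $\Gamma^0\seq(A\impl B)^0$. For $({\seq}\neg)$,
delete $B$ from the premise and read $\neg$ for $\impl$ in the formula
introduced.

(4) $I$ is (\textit{cm}), and the two indices differ. As the rule is
symmetric, we may suppose that the goal is
\[
\Gamma_1^0,\Pi_2^0\seq\Delta_1^0\mid U,\Gamma_2^1,\Pi_1^1\seq\Delta_2^1.
\]
Let $A=\bigwedge\Pi_1$ and $B=\bigwedge\Pi_2$. The translations commute
with $\land$, and $\top^0$ and $\top^1$ are provable. So in an
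antecedent $A^i$ is interchangeable with $\Pi_1^i$, and $B^i$ with
$\Pi_2^i$. The induction hypothesis, with index $0$ for the first
premise and $1$ for the second, therefore gives
\[
\Gamma_1^0,A^0\seq\Delta_1^0
\qquad\text{and}\qquad
U,\Gamma_2^1,B^1\seq\Delta_2^1.
\]
Cut these against the components $B^0\seq A^0$ and $U,A^1\seq B^1$ of
Lemma~\ref{linear}, and contract. The result is
$\Gamma_1^0,B^0\seq\Delta_1^0\mid U,\Gamma_2^1,A^1\seq\Delta_2^1$,
and the goal follows. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{main}]
Apply Lemma~\ref{translate} to the last line of $\delta$, with index
$1$ for $p,\Psi\seq\Sigma$ and index $0$ for all other components. By
Lemma~\ref{compare}(c), the formulas not containing $p$ can be restored
to their original form. We obtain
\[
G\mid G\mid\Phi\seq L\mid U,\top,\Psi\seq\Sigma.
\]
Cuts with the \LJ-derivable sequents $L,\Psi\seq\Sigma$ and
$\Phi\seq U$ and ${}\seq\top$ turn each of the last two components into
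$\Phi,\Psi\seq\Sigma$. External contractions give
$G\mid\Phi,\Psi\seq\Sigma$. \qed
\end{proof}

Since cuts are no obstacle, the same proof covers derivations from
additional axioms ${}\seq A$, where the $A$ are sentences containing no
eigenvariable of (\ttr). Such axioms are unaffected by the substitution
that gives (\ref{gap}), and their translations follow from them by
Lemma~\ref{compare}(c) and weakening.

\section{Cut Elimination}\label{sec:cut}

The two eliminations can now be performed in the opposite order to that
of \cite{BZ}, so that cut elimination never meets the density rule. We
include the argument for completeness. The method is not new; see
\cite{BC} and, for the arrangement in two steps, \cite{CMM}.

\begin{thm}
Every \HIF-derivation can be transformed into a derivation of the same
hypersequent which uses neither \textup{(\ttr)} nor cut.
\end{thm}

After Theorem~\ref{main}, it suffices to apply the next lemma
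repeatedly to a topmost cut. ``Cut-free'' refers to \HIFs.

\begin{lem}
From cut-free derivations $\gamma$ of $G\mid\Gamma\seq A$ and $\delta$
of $G\mid A,\Pi\seq\Lambda$ one obtains a cut-free derivation of
$G\mid\Gamma,\Pi\seq\Lambda$.
\end{lem}

\begin{proof}
By induction on the number of logical symbols in $A$. In $\gamma$ and
$\delta$, mark the displayed occurrence of $A$. Propagate the marks
upwards through contexts and through internal and external
contractions, until they are introduced by an axiom, a weakening or a
logical rule.

We shall replace either all marked formulas in $\delta$ by a multiset
$\Theta$, or all components $\Omega\seq A$ of $\gamma$ with marked
succedent by $\Omega,\Pi\seq\Lambda$, and add a fixed side hypersequent
to every line. Eigenvariables are first renamed to avoid everything
inserted. Under either operation, every inference that is not a logical
inference introducing a marked formula remains correct, up to
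structural rules. (In (\textit{cm}), the inserted $\Pi$ stays with its
succedent.) So, proceeding from the top down, we need only attend to
axioms and to those logical inferences.

(1) Suppose that $K\mid\Theta\seq A$ has a cut-free derivation whose
last inference $J$ is a logical one introducing this $A$. We claim that
$K\mid G\mid\Theta,\Pi\seq\Lambda$ is cut-free derivable. In $\delta$,
replace the marked formulas by $\Theta$ and add $K$. An axiom with a
mark becomes $K\mid\Theta\seq A$, which is given, and the other axioms
need only (\textit{ew}). At a logical inference introducing a marked
$A$, cut its transformed premises against the premises of $J$:
\begin{itemize}
\item for $A=B\impl C$, on $B$ and then on $C$;
\item for $A=\neg B$, on $B$;
\item for $A=B_1\land B_2$ or $B_1\lor B_2$, on the $B_k$ selected by
the inference with one premise;
\item for $A=(\forall x)B(x)$ or $(\exists x)B(x)$, on $B(t)$, after
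substituting the term $t$ of one inference for the eigenvariable of
the other.
\end{itemize}
The induction hypothesis removes these cuts, and contractions give the
transformed conclusion. This proves the claim.

(2) In $\gamma$, replace each $\Omega\seq A$ with marked succedent by
$\Omega,\Pi\seq\Lambda$ and add $G$. An axiom with a mark becomes the
last line of $\delta$, and the other axioms need only (\textit{ew}). At
a logical inference introducing a marked $A$, apply that same inference
to the transformed premises. This gives some $K\mid\Theta\seq A$ as in
(1), where $K$ includes $G$. By (1) and (\textit{ec}) we get
$K\mid\Theta,\Pi\seq\Lambda$, which is the transformed conclusion. The
last line is $G\mid G\mid\Gamma,\Pi\seq\Lambda$, and (\textit{ec})
completes the derivation. \qed
\end{proof}

\begin{thebibliography}{99}

\bibitem{Aczel}
P.~Aczel. Saturated intuitionistic theories. In \emph{Contributions to
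Mathematical Logic}, pages 1--11. North-Holland, Amsterdam, 1968.

\bibitem{Avron}
A.~Avron. Hypersequents, logical consequence and intermediate logics
for concurrency. \emph{Ann. Math. Artif. Intell.}, 4:225--248, 1991.

\bibitem{BC}
M.~Baaz and A.~Ciabattoni. A Sch\"utte-Tait style cut-elimination proof
for first-order G\"odel logic. In \emph{TABLEAUX 2002}, LNCS 2381,
pages 24--37. Springer, Berlin, 2002.

\bibitem{BCF}
M.~Baaz, A.~Ciabattoni, and C.~G. Ferm\"uller. Hypersequent calculi for
G\"odel logics---a survey. \emph{J. Logic Comput.}, 13:835--861, 2003.

\bibitem{BZ}
M.~Baaz and R.~Zach. Hypersequents and the proof theory of
intuitionistic fuzzy logic. In \emph{Computer Science Logic, CSL 2000},
LNCS 1862, pages 187--201. Springer, Berlin, 2000.

\bibitem{BT}
P.~Baldi and K.~Terui. Densification of FL chains via residuated
frames. \emph{Algebra Universalis}, 75:169--195, 2016.

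\bibitem{CM}
A.~Ciabattoni and G.~Metcalfe. Density elimination. \emph{Theoret.
Comput. Sci.}, 403:328--346, 2008.

\bibitem{CMM}
A.~Ciabattoni, G.~Metcalfe, and F.~Montagna. Algebraic and
proof-theoretic characterizations of truth stressers for MTL and its
extensions. \emph{Fuzzy Sets and Systems}, 161:369--389, 2010.

\bibitem{GH}
N.~Galatos and R.~Hor\v{c}\'{\i}k. Densification via polynomials,
languages, and frames. \emph{J. Pure Appl. Algebra}, 226:106852, 2022.

\bibitem{Horn}
A.~Horn. Logic with truth values in a linearly ordered Heyting algebra.
\emph{J. Symbolic Logic}, 34:395--408, 1969.

\bibitem{Kleene}
S.~C. Kleene. Disjunction and existence under implication in elementary
intuitionistic formalisms. \emph{J. Symbolic Logic}, 27:11--18, 1962.

\bibitem{LA}
O.~Lahav and A.~Avron. A semantic proof of strong cut-admissibility for
first-order G\"odel logic. \emph{J. Logic Comput.}, 23:59--86, 2013.

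\bibitem{MM}
G.~Metcalfe and F.~Montagna. Substructural fuzzy logics.
\emph{J. Symbolic Logic}, 72:834--864, 2007.

\bibitem{Takano}
M.~Takano. Another proof of the strong completeness of the
intuitionistic fuzzy logic. \emph{Tsukuba J. Math.}, 11:101--105, 1987.

\bibitem{TT}
G.~Takeuti and S.~Titani. Intuitionistic fuzzy logic and intuitionistic
fuzzy set theory. \emph{J. Symbolic Logic}, 49:851--866, 1984.

\bibitem{Wang}
S.~Wang. A simplified proof of density elimination for involutive
uninorm logic. arXiv:2612.03082, 2026.

\end{thebibliography}
\end{document}
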